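\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bp}{{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Algebraic isopairs and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Agler, Knese and McCarthy
that a nearly cyclic pure algebraic pair of commuting isometries is determined,
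up to near unitary equivalence, by its minimal polynomial. The same argument
classifies all pure pairs of finite multiplicity.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

An isometry with no unitary summand is determined by one number, the dimension
of its cokernel. Nothing so simple is true of two commuting isometries, even if
they satisfy a polynomial identity. Agler, Knese and McCarthy \cite{akm}
discovered that there is nevertheless a clean classification, provided one is
willing to discard finitely many dimensions.

We shall use their terminology. An {\em isopair} is a pair $V=(V_1,V_2)$ of
commuting isometries on a non-zero Hilbert space $\h$. It is {\em pure} if
neither isometry has a unitary summand, and {\em algebraic} if $p(V)=0$ for
some non-zero $p\in\C[z,w]$. Its {\em minimal polynomial} is the generator,
unique up to a constant factor, of the ideal $\{p:p(V)=0\}$. (In the cases we
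consider, the proofs will show that this ideal is principal.) The isopair is
{\em nearly cyclic} if the closure of $\C[V]u$ has finite codimension for some
$u\in\h$. Two isopairs are {\em nearly unitarily equivalent} if each is
unitarily equivalent to the restriction of the other to a closed invariant
subspace of finite codimension. The main result of \cite{akm}, Theorem~3.3
there, is the following.

\medskip
{\bf Theorem~\ref{main}:} {\em Let $V$ and $V'$ be nearly cyclic pure algebraic
isopairs. They are nearly unitarily equivalent exactly when their minimal
polynomials agree.}
\medskip

The proof in \cite{akm} lifts the problem to a finite Riemann surface. It uses
the theory of hypo-Dirichlet algebras to analyze the spectral measure, and then
S.Ya.~Khavinson's factorization theory and a study of periods of abelian
differentials to construct a nearly outer function of prescribed modulus.
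Timko \cite{tim1} extended the theorem to tuples of isometries.

The purpose of this note is to show that none of this function theory is
needed. The standard model of $V$ is a matrix $\Phi$ of rational functions,
unitary on the circle, and we treat $\Phi$ as a single matrix over the field
$\C(z)$. The theorem then reduces to a statement of linear algebra.

\medskip
{\bf Theorem~\ref{conj}:} {\em Two unitary matrices over $\C(z)$ with the same
characteristic polynomial are unitarily equivalent over $\C(z)$.}
\medskip

We prove this in Section~\ref{secmat}, and deduce Theorem~\ref{main} in
Section~\ref{seccyc}. This reverses the order of \cite{akm}, where a conjugacy
between the matrix models is a corollary of the main theorem. Beyond elementary
algebra, the proof takes only two facts for granted. One is the standard model
for a shift and its commutant. The other is that a system of homogeneous
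polynomial equations over $\C$, with fewer equations than unknowns, has a
non-zero solution \cite[Ch.~I, \S6.2]{sha}.

The place of the nearly outer functions is taken by Lemma~\ref{sos}, on sums of
squares. That lemma is classical: it is a form of Witt's theorem that a sum of
squares in the function field of a real curve is a sum of two squares
\cite{witt}. We prove it in full, by Tsen's counting argument \cite{tsen}
followed by an identity adapted from Pfister's method \cite{pfi}. Trace forms,
which appear in Lemma~\ref{trace}, are a familiar tool for constructing
symmetric matrices with a given characteristic polynomial; see Hanselka
\cite{han}. What we add is the observation that these ideas classify isopairs.

Cyclicity plays no role in Theorem~\ref{conj}, and in Section~\ref{secnon} we
take advantage of this. Wijesooriya \cite{wij} determined how many vectors are
needed to nearly generate a pure isopair of finite multiplicity. Timko
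\cite{tim2} classified such pairs, and tuples, up to near similarity, and
recorded as open the question of whether the similarities can be taken unitary.
We show that they can, and answer the two questions at the end of \cite{akm}.

\section{Rational unitary matrices}\label{secmat}

Let $\D$ be the open unit disk, $\T$ the unit circle, and $\F=\C(z)$ the field
of rational functions. The {\em adjoint} of a matrix $A$ over $\F$ is the
rational matrix
\[
A^*(z)\;=\;\overline{A(1/\bar z)}^{\,t}.
\]
On $\T$ this is the usual adjoint. Evaluating on $\T$, we see that
\begin{equation}\label{pos}
A_1^*A_1+\dots+A_n^*A_n=0\quad\Longrightarrow\quad A_1=\dots=A_n=0.
\end{equation}
We give $\F^k$ the $\F$-valued inner product $\ip{x}{y}=y^*x$, and call a
square matrix $U$ {\em unitary} if $U^*U=I$. The characteristic polynomial of
$\Phi$ is $\chi_\Phi(w)=\det(wI-\Phi)\in\F[w]$. In this section all matrices
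and subspaces are over $\F$.

\begin{theorem}\label{conj}
If $\Phi$ and $\Psi$ are unitary matrices with $\chi_\Phi=\chi_\Psi$, then
there is a unitary matrix $U$ such that $U\Phi=\Psi U$.
\end{theorem}

The idea is to break $\Phi$ into irreducible blocks, and to find in each block
a cyclic vector $\xi$ with $\ip{\Phi^j\xi}{\xi}=\tr\Phi^j$ for all $j$. These
numbers depend only on the characteristic polynomial of the block, and they
determine the block up to unitary equivalence. Two lemmas produce $\xi$.

\begin{lemma}\label{sos}
Let $K$ be a field of $k\times k$ matrices that contains $\F I$ and is closed
under adjoints. For any $a_1,\dots,a_n\in K$ there is $g\in K$ with
\[
a_1^*a_1+\dots+a_n^*a_n\;=\;g^*g.
\]
\end{lemma}

\bp By induction we may take $n=2$ and $a_1\ne0$. After dividing by
$a_1^*a_1$, it is enough to write $P=1+a^*a$ as $g^*g$, for a given $a\in K$.

\smallskip
Claim: There are $u,v,t\in K$, not all zero, such that $u^2-Pv^2=at^2$.
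\smallskip

Fix a basis $\beta_1,\dots,\beta_m$ of $K$ over $\F$. Let $D\in\C[z]$ be a
common denominator for the coordinates of all the elements $\beta_i\beta_j$,
$P\beta_i\beta_j$ and $a\beta_i\beta_j$. After multiplication by $D$ these
coordinates are polynomials, of degree at most $c$, say. We look for $u,v,t$
whose coordinates are polynomials of degree less than $N$; this gives $3mN$
complex unknowns. The $m$ coordinates of $D\,(u^2-Pv^2-at^2)$ are polynomials
of degree less than $2N+c$, and their coefficients are quadratic forms in the
unknowns. So we must solve $m(2N+c)$ homogeneous equations. When $N>c$ there are
fewer equations than unknowns, and the claim follows.

Now consider the self-adjoint elements
\[
X=u^*u+Pv^*v,\qquad Y=u^*v+v^*u,\qquad T=t^*t.
\]
Expanding in the commutative field $K$, and then using the claim, we get
\[
X^2-PY^2\;=\;(u^2-Pv^2)^*(u^2-Pv^2)\;=\;a^*a\,T^2\;=\;(P-1)T^2,
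\]
or in other words
\[
X^2+T^2\;=\;P\,(Y^2+T^2).
\]
If $Y^2+T^2$ were zero, then \eqref{pos} would give $X=T=0$. As
$X=u^*u+v^*v+(av)^*(av)$, a second use of \eqref{pos} would give $u=v=t=0$.
Therefore $Y+iT\neq0$, and $g=(X+iT)/(Y+iT)$ satisfies $g^*g=P$. \ep

\begin{lemma}\label{trace}
Let $K$ be a commutative algebra of $k\times k$ matrices that contains $\F I$,
is closed under adjoints, and has no invariant subspaces except $0$ and $\F^k$.
Then $K$ is a field, and there is a vector $\xi$ such that $K\xi=\F^k$ and
\[
\ip{b\xi}{\xi}\;=\;\tr b\qquad\text{for all }b\in K.
\]
\end{lemma}

\bp The kernel of a non-zero $a\in K$ is invariant, so $a$ is invertible. Its
inverse is a polynomial in $a$, so $K$ is a field. Likewise $Kx$ is invariant,
so $Kx=\F^k$ for every $x\ne0$. In particular the standard basis vectors can be
written $e_j=a_je_1$ with $a_j\in K$. By Lemma~\ref{sos}, $\sum a_j^*a_j=g^*g$
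for some $g\in K$. Then for every $b\in K$,
\[
\tr b\;=\;\sum_{j}\ip{ba_je_1}{a_je_1}\;=\;\ip{b\,g^*g\,e_1}{e_1}
\;=\;\ip{bge_1}{ge_1}.
\]
Take $\xi=ge_1$, which is non-zero because $\ip{\xi}{\xi}=k$. \ep

{\sc Proof of Theorem~\ref{conj}:} By Lemma~\ref{sos} with $K=\F$, every
non-zero vector can be scaled so that $\ip xx=1$. So the Gram--Schmidt process
works in $\F^k$ just as it does in $\C^k$. Since $\Phi^*=\Phi^{-1}$ is a
polynomial in $\Phi$, the orthogonal complement of a $\Phi$-invariant subspace
is invariant. Hence $\Phi$ is unitarily equivalent to a direct sum of unitary
blocks with no non-trivial invariant subspaces, and so is $\Psi$.

Lemma~\ref{trace} applies to the algebra generated by any one block. This
algebra is a field and has a cyclic vector, so the characteristic polynomial of
the block is irreducible. By unique factorization in $\F[w]$, the blocks of
$\Phi$ and $\Psi$ can be paired so that their characteristic polynomials match.
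Thus we may assume that $\Phi$ and $\Psi$ are single blocks, of size $k$.

Let $\xi$ and $\eta$ be the vectors that Lemma~\ref{trace} provides for
$\F[\Phi]$ and $\F[\Psi]$. In the bases $(\Phi^j\xi)_{0\le j<k}$ and
$(\Psi^j\eta)_{0\le j<k}$, both $\Phi$ and $\Psi$ are represented by the
companion matrix of $\chi_\Phi$. So the matrix $U$ that takes the first basis to
the second satisfies $U\Phi=\Psi U$. It is unitary, because
\[
\ip{\Phi^i\xi}{\Phi^j\xi}\;=\;\tr\Phi^{i-j}\;=\;\tr\Psi^{i-j}
\;=\;\ip{\Psi^i\eta}{\Psi^j\eta}.
\]
\ep

\section{Nearly cyclic isopairs}\label{seccyc}

We can now prove the theorem of Agler, Knese and McCarthy.

\begin{theorem}\label{main}
Let $V$ and $V'$ be nearly cyclic pure algebraic isopairs. They are nearly
unitarily equivalent exactly when their minimal polynomials agree.
\end{theorem}

Write $H^2_k$ for the $\C^k$-valued Hardy space of $\D$, and $M_F$ for
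multiplication by $F$. We recall the standard model
\cite[Ch.~I, \S1 and Ch.~V, \S3]{snf}. An isometry with no unitary summand and
a $k$-dimensional cokernel is unitarily equivalent to $M_z$ on $H^2_k$. Every
bounded operator from $H^2_k$ to $H^2_l$ that intertwines the two shifts is
$M_F$ for a bounded analytic matrix function $F$. It is an isometry if and only
if $F$ is {\em inner}, that is, isometric a.e.\ on $\T$.

\begin{definition}
An isopair $V$ has {\em finite multiplicity} if $V_1$ and $V_2$ have finite
dimensional cokernels. If $V$ is also pure, we identify it with $(M_z,M_\Phi)$
on $H^2_k$, where $\Phi$ is a $k\times k$ inner function, and we call $\Phi$ a
{\em symbol} of $V$.
\end{definition}

We shall use the following remark more than once. If $\K\subseteq H^2_k$ is a
closed $M_z$-invariant subspace of finite codimension, then
\begin{equation}\label{poly}
rH^2_k\subseteq\K\quad\text{for some non-zero }r\in\C[z].
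\end{equation}
Indeed, one can take for $r$ the characteristic polynomial of the operator that
$M_z$ induces on $H^2_k/\K$. The next lemma is well known.

\begin{lemma}\label{rat}
A symbol $\Phi$ of a pure isopair of finite multiplicity is rational, and so is
a unitary matrix over $\F$.
\end{lemma}

\bp Applying \eqref{poly} to $\Phi H^2_k$, we get $rI=\Phi G$ for a matrix $G$
with entries in $H^2$. Let $d=\deg r$. Since $\Phi$ is unitary a.e.\ on $\T$,
\[
z^d\,\overline{r(z)}\,\Phi(z)\;=\;z^d\,G(z)^*\qquad\text{a.e.\ on }\T.
\]
The left side has no Fourier coefficients of negative index, and the right side
has none of index greater than $d$. So both are polynomials. As
$z^d\overline{r(z)}$ also agrees with a polynomial on $\T$, $\Phi$ is rational.
\ep

Theorem~\ref{main} needs only the case $n=1$ of the following lemma. The first
assertion is a variant of \cite[Lemma~1.11]{akm}; see also \cite{tim1}.

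\begin{lemma}\label{gen}
Let $V$ be a pure algebraic isopair, and suppose that the closed invariant
subspace $\K$ generated by $u_1,\dots,u_n$ has finite codimension. Then $V$ has
finite multiplicity, and if $\Phi$ is a symbol of $V$, there are vectors
$x_1,\dots,x_n$ with $\F^k=\sum_i\F[\Phi]x_i$.
\end{lemma}

\bp Choose $p\ne0$ with $p(V)=0$. As $V_1$ is injective, we may cancel powers
of $z$ and assume that $p(0,w)$ is non-zero, of degree $m$. Modulo $z$ and $p$,
every polynomial is congruent to a polynomial in $w$ of degree less than $m$.
So $\K$ lies in the closed subspace
\[
V_1\h+\operatorname{span}\{V_2^ju_i:\ 0\le j<m,\ 1\le i\le n\}.
\]
Hence $V_1\h$ has finite codimension, and by symmetry so does $V_2\h$.

Now pass to the model. Take $r$ as in \eqref{poly}, choose $\lambda\in\D$ with
$r(\lambda)\ne0$, and let $x_i$ be the constant vector $u_i(\lambda)$. The
values at $\lambda$ of the functions in $\K$ fill $\C^k$, and they all lie in
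the span of the vectors $\Phi(\lambda)^jx_i$. So some $k$ of the vectors
$\Phi^jx_i$ have a determinant that does not vanish at $\lambda$, and these
form a basis of $\F^k$. \ep

\begin{lemma}\label{suff}
Let $V$ and $V'$ be pure isopairs of finite multiplicity, with symbols $\Phi$
and $\Psi$. If $\chi_\Phi=\chi_\Psi$, then $V$ and $V'$ are nearly unitarily
equivalent.
\end{lemma}

\bp By Lemma~\ref{rat} and Theorem~\ref{conj}, $U\Phi=\Psi U$ for some unitary
$U$ over $\F$. The entries of $U$ and $U^*$ are bounded on $\T$, so they have
no poles there. Choose a finite Blaschke product $B$ that cancels their poles
in $\D$. Then $F=BU$ and $G=BU^*$ are inner, and
\[
F\Phi=\Psi F,\qquad G\Psi=\Phi G,\qquad FG=GF=B^2I.
\]
So $M_F$ is an isometry that intertwines $V$ with $V'$, and $M_G$ is an
isometry that intertwines $V'$ with $V$. Both ranges contain $B^2H^2_k$, which
has finite codimension. \ep

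{\sc Proof of Theorem~\ref{main}:} If each isopair is unitarily equivalent to a
restriction of the other, they are annihilated by the same polynomials.

For the converse, Lemma~\ref{gen} shows that $V$ has finite multiplicity and
that its symbol $\Phi$ has a cyclic vector in $\F^k$. Therefore, for
$p\in\C[z,w]$,
\[
p(V)=0\iff p(z,\Phi)=0\iff \chi_\Phi\text{ divides }p\text{ in }\F[w].
\]
By Gauss's lemma, the minimal polynomial $q$ of $V$ is $\chi_\Phi$ times the
least common denominator of its coefficients. So $\chi_\Phi$ is recovered by
dividing $q$ by its leading coefficient in $w$. The same holds for $V'$ and its
symbol $\Psi$. If the minimal polynomials agree, then $\chi_\Phi=\chi_\Psi$, and
Lemma~\ref{suff} completes the proof. \ep

\section{Non-cyclic isopairs}\label{secnon}

Define {\em nearly similar} in the same way as nearly unitarily equivalent,
with bounded invertible operators in place of unitaries. (In \cite{tim2} this
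is called virtual similarity.)

\begin{theorem}\label{class}
Let $V$ and $V'$ be pure isopairs of finite multiplicity, with symbols $\Phi$
and $\Psi$. The following are equivalent:

(1) $V$ and $V'$ are nearly unitarily equivalent;

(2) $V$ and $V'$ are nearly similar;

(3) $\chi_\Phi=\chi_\Psi$.
\end{theorem}

\bp In view of Lemma~\ref{suff}, we need only show that (2) implies (3). Let
$\Phi$ and $\Psi$ have sizes $k$ and $l$. By (2), there is a bounded analytic
$l\times k$ function $F$ such that $F\Phi=\Psi F$ and $FH^2_k$ is closed and of
finite codimension. By \eqref{poly}, $F(\lambda)$ is onto for all but finitely
many $\lambda\in\D$. So $l\le k$, and by symmetry $l=k$. Thus
$\det F\not\equiv0$, and (3) follows. \ep

Following \cite[\S5]{akm}, call $V$ {\em essentially $n$-cyclic} if $n$ is the
least number of vectors that generate a closed invariant subspace of finite
codimension. It is asked there whether $n$ and the minimal polynomial determine
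$V$ up to near unitary equivalence, and whether $V$ is nearly equivalent to a
direct sum of $n$ cyclic isopairs. The formula for $n$ below is essentially the
one in \cite{wij}.

\begin{cor}
Let $V$ be an essentially $n$-cyclic pure algebraic isopair with symbol $\Phi$,
and let $\chi_\Phi=\prod f_i^{m_i}$ be the factorization into distinct monic
irreducibles in $\F[w]$. Then $n=\max m_i$, and $V$ is nearly unitarily
equivalent to a direct sum of $n$ cyclic pure algebraic isopairs. If the
minimal polynomial of $V$ is irreducible, then this polynomial and $n$ determine
$V$ up to near unitary equivalence.
\end{cor}

\bp Let $m=\max m_i$. As in the proof of Theorem~\ref{conj}, $\F^k$ is an
orthogonal sum of blocks, of which $m_i$ are isomorphic to $\F[w]/(f_i)$ as
$\F[w]$-modules. The sum of those $m_i$ blocks is a quotient of $\F^k$ that
needs $m_i$ generators, so $m\le n$ by Lemma~\ref{gen}.

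Group the blocks into $m$ orthogonal subspaces, each containing at most one
block for each $f_i$. By the Chinese remainder theorem these subspaces have
cyclic vectors $u_1,\dots,u_m$, which we may take to have polynomial entries.
The closures $\K_j$ of $\C[V]u_j$ in $H^2_k$ are mutually orthogonal, since
their generating functions are orthogonal at each point of $\T$. Let
$\K=\bigoplus\K_j$. Write the standard basis of $\F^k$ in terms of the vectors
$\Phi^su_j$ and clear denominators. This shows that $\K\supseteq rH^2_k$ for a
non-zero polynomial $r$. By Beurling's theorem $\K\supseteq BH^2_k$, where the
finite Blaschke product $B$ is the inner factor of $r$. So $\K$ has finite
codimension, and $n\le m$. The isometries $M_B:H^2_k\to\K$ and
$\K\hookrightarrow H^2_k$ make $V$ nearly unitarily equivalent to
$\bigoplus V|_{\K_j}$.

Finally, the minimal polynomial of $V$ is $\prod f_i$ with its denominators
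cleared. If it is irreducible, then $\chi_\Phi=f_1^n$, and Lemma~\ref{suff}
applies. \ep

Irreducibility cannot be dropped. The symbols $\operatorname{diag}(z,z,-z)$ and
$\operatorname{diag}(z,-z,-z)$ give essentially $2$-cyclic isopairs with
minimal polynomial $w^2-z^2$, but their characteristic polynomials differ. The
need for one integer on each component is already apparent in \cite{tim2}.

The method is not confined to pairs, and it settles the question from
\cite{tim2} in the generality in which it was asked.

\begin{theorem}
Let $V$ and $V'$ be $d$-tuples of commuting isometries, each isometry having a
finite dimensional cokernel and no unitary summand. If $V$ and $V'$ are nearly
similar, they are nearly unitarily equivalent.
\end{theorem}

\bp Model $V_1$ and $V_1'$ by $M_z$. By Lemma~\ref{rat}, the other isometries
are given by tuples $\Phi=(\Phi_2,\dots,\Phi_d)$ and
$\Psi=(\Psi_2,\dots,\Psi_d)$ of commuting unitary matrices over $\F$. As in
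Theorem~\ref{class}, the equations $F\Phi_i=\Psi_iF$ have a square analytic
solution with $\det F\not\equiv0$. These equations are linear over $\F$, so $F$
is a combination, with meromorphic coefficients, of rational solutions
$R_1,\dots,R_s$. Hence $\det(\sum t_jR_j)$ is a non-zero polynomial in
$t_1,\dots,t_s$, and it is non-zero at some point of $\F^s$. Thus $\Phi$ and
$\Psi$ are simultaneously similar over $\F$.

As in Theorem~\ref{conj}, split both tuples orthogonally into blocks with no
non-trivial common invariant subspaces. By the Jordan--H\"older theorem the
blocks are similar in pairs, so suppose that there is just one pair. Let $\xi$
and $\eta$ be given by Lemma~\ref{trace} for $\F[\Phi]$ and $\F[\Psi]$. For
polynomials $p_1,p_2$ over $\F$,
\[
\ip{p_1(\Phi)\xi}{p_2(\Phi)\xi}\;=\;\tr\big(p_2(\Phi)^*p_1(\Phi)\big).
\]
Since $\Phi_i^*=\Phi_i^{-1}$, the right side is the trace of a Laurent
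polynomial in $\Phi$, and it is unchanged when $\Phi$ is replaced by $\Psi$. So
$p(\Phi)\xi\mapsto p(\Psi)\eta$ is a well-defined unitary that intertwines the
blocks. Taking the direct sum over all pairs of blocks gives a unitary $U$ with
$U\Phi_i=\Psi_iU$ for all $i$, and we finish as in Lemma~\ref{suff}. \ep

Our construction makes no attempt to keep the degree of $U$ small.

\begin{question}
In Theorem~\ref{main}, how small can the codimensions be made, in terms of the
geometry of the zero set of the minimal polynomial?
\end{question}

\end{document}
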